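# The Smallest Nest: Classical Metastability without Fayet-Iliopoulos Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dienes and Thomas showed that a renormalizable theory can contain, at tree level, both a supersymmetric ground state and a metastable non-supersymmetric vacuum with no flat directions. Their model has five chiral superfields, two $U(1)$ gauge groups with mixed anomalies, and a Fayet-Iliopoulos term. We obtain such a vacuum from five chiral superfields and one anomaly-free $U(1)$, with no Fayet-Iliopoulos term. We also prove that five is the minimum. In any anomaly-free renormalizable theory with at most four chiral superfields and no Fayet-Iliopoulos terms, every supersymmetry-breaking local minimum has a flat direction, whatever the gauge group. With a sixth field, we obtain a metastable vacuum that spontaneously breaks an exact $R$-symmetry preserved by the ground states. A lower bound on the bounce action shows that both vacua can be arbitrarily long-lived.

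## I. Introduction

A theory with a supersymmetric ground state can still describe broken supersymmetry if it also has a long-lived false vacuum [1]. Finding such a vacuum in the classical potential of a renormalizable theory is difficult, however. In a Wess-Zumino model, every supersymmetry-breaking local minimum lies on a complex line of degenerate states [2], and its fate is left to quantum corrections.

Dienes and Thomas [3] avoided this obstruction by using $D$-terms. Adapting their language, we call a supersymmetry-breaking local minimum a *nest* if it lies above a supersymmetric ground state and all its scalars are massive, apart from Goldstone bosons of linearly realized symmetries.

Their construction has three limitations. First, it relies on a Fayet-Iliopoulos (FI) term [4], and such terms were later found to obstruct the standard coupling to supergravity [5]. Second, its gauge anomalies must be cancelled by further fields and non-renormalizable couplings. Third, although its nest has non-zero $F$-terms, an $R$-symmetry survives there: in the notation of Ref. [3], both fields with expectation values are neutral under $R+\frac53Q_a-\frac23Q_b$.

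The closest later result is due to Azeyanagi, Kobayashi, Ogasahara and Yoshioka [6]. They broke supersymmetry without flat directions, anomalies or FI terms in a $U(1)$ model with six chiral superfields, which they presented as minimal for their mechanism. That model has no supersymmetric ground state.

In this paper we determine how small such a theory can be. We call a four-dimensional $\mathcal N=1$ theory *admissible* if it has a compact gauge group, a canonical Kähler potential, a superpotential of degree at most three, no FI terms, and no anomalies. The last condition means that ${\rm tr}\,T={\rm tr}\,T^3=0$ for every element $T$ of the gauge algebra. Chiral superfields are counted by the dimension of their representation. We shall show the following.

- There is an admissible $U(1)$ theory with **five** chiral superfields that has a nest for an open set of couplings. Its ground states are isolated, and its potential grows in every direction (Sect. II).
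- In an admissible theory with **four or fewer** chiral superfields, every supersymmetry-breaking local minimum lies on a flat complex line. Five is therefore the exact minimum, whether or not a supersymmetric ground state is required (Sect. III).
- The nest can be made arbitrarily long-lived, with no assumption about the tunneling path (Sect. IV).
- A deformation of the six-field model of Ref. [6] has $R$-symmetric supersymmetric ground states and a nest in which no continuous $R$-symmetry survives (Sect. V).

As in Ref. [3], we are concerned only with the supersymmetry-breaking sector, and not with its coupling to the Standard Model.

## II. The Model

The model has one $U(1)$ gauge group, with coupling $g$, and the fields of Table I. The matter is vector-like, so all anomalies cancel.

| Field | $\Phi_1$ | $\Phi_2$ | $\Phi_3$ | $\Phi_4$ | $S$ |
|---|---|---|---|---|---|
| Charge $q$ | $+1$ | $-1$ | $-2$ | $+2$ | $0$ |

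*Table I. Field content of the five-field model.*

The potential is $V=\sum_i|W_i|^2+\frac12g^2D^2$, where $W_i=\partial W/\partial\phi_i$, $D=\sum_iq_i|\phi_i|^2$, and $\phi_5\equiv S$. We take $W=W_0+\epsilon\,w(S)$, where $w$ is a cubic polynomial to be specified and

$$W_0=m\,\Phi_1\Phi_2+hS(\Phi_3\Phi_4-v^2)-\lambda\,\Phi_1^2\Phi_3-\lambda'\,\Phi_2^2\Phi_4,\qquad m=2v\sqrt{\lambda\lambda'} .\tag{1}$$

The positive parameters $g,v,h,\lambda,\lambda'$ are subject only to

$$h\left|\frac1\lambda-\frac1{\lambda'}\right|>4 .\tag{2}$$

One example is $(h,\lambda,\lambda')=(1,1,1/6)$.

We claim that for $w$ as in Eq. (8) below and all sufficiently small $\epsilon>0$:

- there is a nest in which the gauge group is completely broken and all nine physical real scalars are massive;
- there are finitely many supersymmetric ground states, two of which preserve the $U(1)$;
- $V$ grows like $|\phi|^4$ in every direction;
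- these properties survive every sufficiently small change of $g$ and of the gauge-invariant renormalizable superpotential.

The idea is to start from a moduli space of supersymmetric vacua at $\epsilon=0$, show that it is positively curved, and use this curvature to stabilize a minimum.

### A. The moduli space

At $\epsilon=0$, all $F$-terms vanish on the complex surface

$$\phi_1=\zeta\sqrt{\frac{hvS}{\lambda}},\qquad \phi_2=\frac1\zeta\sqrt{\frac{hvS}{\lambda'}},\qquad \phi_3=\frac{v}{\zeta^2},\qquad \phi_4=v\zeta^2,\tag{3}$$

where $S,\zeta\neq0$. The $(\phi_1,\phi_3,\phi_4)$ minor of the matrix $W_0''$ of second derivatives equals $2\lambda h^2S^2\phi_3\ne0$. Hence the kernel of $W_0''$ is exactly the two-dimensional tangent space of this surface.

Writing $|\zeta|^2=e^t$, the squared length of the point (3) is

$$k(S,t)=|S|^2+hv|S|\left(\frac{e^t}{\lambda}+\frac{e^{-t}}{\lambda'}\right)+2v^2\cosh 2t ,$$

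and $D=\partial_tk$. Since $k$ is strictly convex in $t$ and diverges as $t\to\pm\infty$, each $S$ determines one gauge orbit with $D=0$.

Let $K(S)=\min_tk$, and let $\xi$ be the component of $\partial_S\phi$ orthogonal to the gauge direction $q\phi$. The metric on the moduli space is

$$\Gamma\equiv\partial_S\partial_{\bar S}K=k_{S\bar S}-\frac{|k_{St}|^2}{k_{tt}}=|\xi|^2 .\tag{4}$$

The function $K$ is analytic in $\rho=|S|$ near $\rho=0$. The minimum over $t$ lies at $t=-h\rho(1/\lambda-1/\lambda')/(8v)+O(\rho^2)$, so

$$K=2v^2+k_1\rho-k_2\rho^2+O(\rho^3),$$

$$k_1=hv\left(\frac1\lambda+\frac1{\lambda'}\right),\qquad k_2=\frac{h^2}{16}\left(\frac1\lambda-\frac1{\lambda'}\right)^2-1 .\tag{5}$$

It follows that $\Gamma=k_1/(4\rho)-k_2+O(\rho)$ and

$$\mathcal R\equiv-\partial_S\partial_{\bar S}\log\Gamma=\frac{k_2}{k_1\rho}+O(1).\tag{6}$$

Condition (2) says that $k_2>0$. We may therefore fix a small $s>0$ with $\mathcal R(s)>0$.

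### B. The nest

Work near $S=s$ in the gauge $\phi_4>0$. The vacua just found form a real surface $y(S)$ in this nine-dimensional slice. Write nearby points as $\phi=y(S)+\epsilon n$, with $n$ normal to the surface, and define $\Psi=(\nabla W_0,\,gD/\sqrt2)$. Because $\Psi$ vanishes on $y(S)$, the function

$$\widetilde V(S,n,\epsilon)\equiv V/\epsilon^2=\big|\,d\Psi\cdot n+(\nabla w,0)\,\big|^2+O(\epsilon)$$

extends smoothly to $\epsilon=0$. On the slice, the kernel of $d\Psi$ is the tangent plane of $y(S)$. At $\epsilon=0$, therefore, $\widetilde V$ is a strictly convex quadratic function of $n$.

The vector $q\phi$ lies in the kernel of $W_0''$ but changes $D$, so the range of $d\Psi$ is $({\rm range}\,W_0'')\oplus\mathbb R$. Since $W_0''$ is symmetric, the orthogonal complement of its range is the complex conjugate of its kernel. This kernel has the orthogonal basis $\{q\phi,\xi\}$, whose $S$-components are $0$ and $1$. Minimizing over $n$ thus leaves

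$$U(S)=\frac{|w'(S)|^2}{\Gamma(S,\bar S)} .\tag{7}$$

We now use the Kähler normal coordinate prescription, developed in Refs. [7] for perturbed Seiberg-Witten theories:

$$w'(S)=\Gamma+(\partial_S\Gamma)\,(S-s)+\tfrac12(\partial_S^2\Gamma)\,(S-s)^2 ,\tag{8}$$

with coefficients evaluated at $S=\bar S=s$. For small $s$ we have $\partial_S^2\Gamma\simeq3\Gamma/(4s^2)\neq0$, so $w$ is cubic. With this choice, $\log|w'|^2$ cancels the holomorphic and antiholomorphic terms of $\log\Gamma$ through second order in $S-s$. Hence

$$U=\Gamma(s)\left[1+\mathcal R(s)\,|S-s|^2+O(|S-s|^3)\right].$$

Thus $\widetilde V(S,n,0)$ has a stationary point with positive-definite Hessian. By the implicit function theorem, so does the full potential for all sufficiently small $\epsilon$. This is the nest. Its energy is

$$V_0=\epsilon^2\,\Gamma(s)+O(\epsilon^3)>0 .\tag{9}$$

### C. Ground states and large fields

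The supersymmetric vacua can be listed completely. If $\phi_1\neq0$, the equations $W_1=\dots=W_4=0$ force the form (3), and $W_5=0$ becomes $w'(S)=0$. If $\phi_1=0$, they give $\phi_2=S\phi_3=S\phi_4=0$. The results appear in Table II.

| Label | Location | $V$ | SUSY | Gauge group |
|---|---|---|---|---|
| A | $\phi_1=\dots=\phi_4=0$, $\ \epsilon w'(S)=hv^2$ | $0$ | Yes | $U(1)$ |
| B | $S=\phi_1=\phi_2=D=0$, $\ \phi_3\phi_4=v^2-\epsilon w'(0)/h$ | $0$ | Yes | $\mathbb Z_2$ |
| C | $y(S)$ with $w'(S)=0$ | $0$ | Yes | None |
| Nest | $y(s)+O(\epsilon)$ | $V_0$ | No | None |

*Table II. All supersymmetric vacua of the model, together with the nest.*

Next, let $\kappa S^3/3$ be the cubic term of $\epsilon w$. The quartic part of $V$ vanishes only if $D=0$ and

$$\phi_1\phi_3=\phi_2\phi_4=0,\quad hS\phi_4=\lambda\phi_1^2,\quad hS\phi_3=\lambda'\phi_2^2,\quad h\phi_3\phi_4=-\kappa S^2 .$$

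These equations give $-\kappa S^3=hS\phi_3\phi_4=\lambda\phi_1^2\phi_3=0$. Then $S=\phi_1=\phi_2=\phi_3\phi_4=0$, and $D=0$ forces all fields to vanish. The quartic part of $V$ is therefore positive away from the origin, and there are no runaways.

Positivity of this quartic form and of the Hessian at the nest are both open conditions on the couplings. The two vacua A also persist, since they are simple roots of a quadratic. Finally, the supersymmetric vacua modulo gauge transformations form an affine variety [8]. Here that variety is compact, and hence finite. This proves all four claims. In particular, neither the relation for $m$ in Eq. (1) nor Eq. (8) needs to hold exactly.

## III. Exploring Smaller Theories

We now consider an arbitrary admissible theory. After absorbing the gauge couplings and any kinetic mixing into Hermitian generators $T_a$, we have

$$V=\sum_i|W_i|^2+\tfrac12\sum_aD_a^2,\qquad D_a=\phi^\dagger T_a\phi .$$

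We claim that *with at most four chiral superfields, every local minimum has $D_a=0$ for all $a$, and every local minimum with $V>0$ lies on a complex line along which $V$ is constant.* Since $|\phi|^2$ varies along a complex line, this degeneracy is not due to Goldstone bosons.

At a stationary point, define $F_i=\overline{W_i}$, $T=\sum_aD_aT_a$, and $\Delta=\phi^\dagger T\phi=\sum_aD_a^2$. We shall use the standard identities (see, e.g., Ref. [9])

$$\sum_jW_{ij}F_j=-\overline{(T\phi)_i},\qquad F^\dagger T_a\phi=0,\qquad F^\dagger T_aF=\phi^\dagger TT_a\phi .\tag{10}$$

The first is stationarity, and the second is gauge invariance of $W$. The third follows by differentiating the second and using the first.

### A. Vanishing $D$-terms give a flat direction

This step is the argument of Refs. [2, 9]. Suppose all $D_a$ vanish at a local minimum. By Eq. (10), they vanish on the whole line $\phi+zF$. Along it, $W_i$ changes by $\frac12z^2H_i$, where $H_i=\sum_{jk}W_{ijk}F_jF_k$.

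The second-order change in $V$ is ${\rm Re}(z^2\sum_iF_iH_i)$. This is non-negative for all complex $z$ only if it vanishes. Then $F$ lies in the kernel of the non-negative Hessian. The Hessian pairs $F$ with an arbitrary $\delta\phi$ to give $2\,{\rm Re}\sum_iH_i\,\delta\phi_i$, so $H=0$. Thus $V$ is constant on the line.

It remains to exclude $\Delta>0$. For the rest of this section, suppose that $\phi$ is a local minimum with $\Delta>0$. By adding free neutral fields, we may assume that there are exactly four fields.

### B. Reduction to one superpotential

The anomaly conditions imply $(t_1+t_2)(t_1+t_3)(t_2+t_3)=0$ for the eigenvalues $t_i$ of $T$. These are therefore of the form $(\alpha,-\alpha,\beta,-\beta)$, with $\alpha\neq0$.

If $\beta=0$, then $W$ depends on the two charged fields only through their product $u$. This gives $F^\dagger TF=-|\partial_uW|^2\Delta\le0$, whereas Eq. (10) gives $F^\dagger TF=|T\phi|^2>0$. Hence $\beta\ne0$, and $W$ has no linear terms.

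If $W$ were homogeneous of degree $j\ge2$, contracting the first identity in Eq. (10) with $\phi_i$ would give $(j-1)|F|^2=-\Delta$, which is impossible. So $W$ has both quadratic and cubic terms. A cubic invariant exists only if $|\beta/\alpha|$ is $2$ or $1/2$. In a suitable orthonormal basis, then,

$$T=d\;{\rm diag}(1,-1,-2,2),\qquad d>0,$$

$$W=m\phi_1\phi_2+M\phi_3\phi_4-\lambda\phi_1^2\phi_3-\lambda'\phi_2^2\phi_4 .\tag{11}$$

The four couplings are now arbitrary. Rephasing the fields and $W$ makes them real and non-negative.

We also need to know that all gauge generators are diagonal. Suppose first that only two couplings are non-zero. The connected gauge group then preserves one quadratic and one cubic monomial, and rescales their linear factors. These involve three coordinates, so unitarity makes the action diagonal. If three or four couplings are non-zero, every generator commuting with $T$ is diagonal, and invariance of $W$ makes it a multiple of $T$. The gauge algebra acting on the fields then has rank one. It is not $su(2)$, which has no representation with weights proportional to $(\pm1,\pm2)$, so it is spanned by $T$.

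### C. The phases

Write $W_i=P_i-N_i$, with

$$P=(m\phi_2,\ m\phi_1,\ M\phi_4,\ M\phi_3),\qquad N=(2\lambda\phi_1\phi_3,\ 2\lambda'\phi_2\phi_4,\ \lambda\phi_1^2,\ \lambda'\phi_2^2).$$

The phases of the fields enter $V$ only through $-2\sum_i{\rm Re}\,Z_i$, where $Z_i=\bar P_iN_i$. These quantities satisfy

$$Z_1Z_4=\Theta|\phi_2\phi_3|^2,\qquad Z_2Z_3=\Theta|\phi_1\phi_4|^2,\qquad\Theta\equiv2mM\lambda\lambda'\phi_1\phi_2 .\tag{12}$$

We claim that every $Z_i$ is real and non-negative. Any three of their phases can be varied independently, so this is immediate if some $Z_i$ vanishes.

Otherwise, the angles $\theta=(\arg Z_1,-\arg Z_2,-\arg Z_3,\arg Z_4)$ are constrained only by $\sum_i\theta_i\in2\pi\mathbb Z$. At a local minimum, $|Z_i|\sin\theta_i$ has a common value $I$, and $|Z_i|\cos\theta_i+|Z_j|\cos\theta_j\ge0$ for $i\neq j$.

If $I=0$, the number of angles equal to $\pi$ is even and at most one, so all angles vanish. If $I\ne0$, we may take $I>0$ and $0<\theta_i<\pi$. The inequalities become $\theta_i+\theta_j\le\pi$, and the constraint forces all $\theta_i=\pi/2$, with equal $|Z_i|$. But the variation $\delta\theta=(t,t,t,-3t)$ then changes $V$ by $8|Z_1|\sin^3t$, which takes both signs. This proves the claim.

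### D. The signs

From now on $P_i$ and $N_i$ denote absolute values. Let $f_i=P_i-N_i$ and $X_i=|T_{ii}|\,|\phi_i|^2$. The conditions $\phi_i\,\partial V/\partial\phi_i=0$ read

$$X_1=N_1f_1+2N_3f_3-P_2f_2,\tag{13a}$$
$$X_2=P_1f_1-N_2f_2-2N_4f_4,\tag{13b}$$
$$X_3=P_4f_4-N_1f_1,\tag{13c}$$
$$X_4=N_2f_2-P_3f_3.\tag{13d}$$

They give $\Delta=X_1-X_2-X_3+X_4=\sum_iN_if_i-\sum_if_i^2$. This relation, Eq. (13d), and the definitions of $P$ and $N$ respectively imply

$$\textstyle\sum_iN_if_i>0,\tag{14a}$$
$$N_3f_3>0\ \Rightarrow\ N_2f_2>0,\tag{14b}$$
$$N_1N_4P_2P_3=P_1P_4N_2N_3 .\tag{14c}$$

We now establish four facts in turn.

1. *$\phi_1\ne0$ and $\phi_2\neq0$.* If $\phi_1=0$, then $X_1=0$ and $X_4=-N_2^2-P_3^2\le0$, so $\Delta\le0$. If $\phi_2=0$, then $P_1=N_2=N_4=0$, and (14b) gives $N_3f_3\le0$. This contradicts (14a).

2. *$f_1>0$, and hence $m>0$.* Suppose $f_1\le0$. Then (13b) gives $N_2f_2+2N_4f_4<0$. If $f_2<0$, then (13d) gives $f_3<0$, and (14a) fails. If $f_2\ge0$, then $f_4<0$, while (13a) and (14b) give $f_3>0$ and $f_2>0$. In particular $m>0$, so $N_1\ge P_1>0$. The left side of (14c) then exceeds the right side.

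3. *$\phi_3\ne0$ and $f_4>0$.* Suppose $\phi_3=0$, so that $N_1=P_4=0$. Then (14a) and (14b) give $N_2f_2>0$, and (13a) gives $N_3f_3>0$. Thus $Z_2Z_3>0$ and $\Theta>0$. But stationarity in $\phi_3$ at $\phi_3=0$ requires $2m\lambda|\phi_1|^2+M\lambda'\phi_1\phi_2=0$, a contradiction. Equation (13c) now gives $f_4>0$ and $M>0$.

4. *$f_2>0$ and $\phi_4\neq0$.* If $f_2\le0$, then $N_2\ge P_2>0$. Hence $X_4>0$, and (13d) gives $f_3<0$. The right side of (14c) then exceeds the left side. So $f_2>0$, and (13a) gives $\lambda>0$. If $\phi_4=0$, stationarity in $\phi_4$ requires $2m\lambda'|\phi_2|^2+M\lambda\phi_1\phi_2=0$. This forces $\lambda'>0$ and $\Theta<0$, contradicting $Z_1Z_4\ge0$.

All four fields are thus non-zero, and all $Z_i\geq0$. At fixed phases, $V$ therefore equals the potential evaluated at the positive fields $|\phi_i|$. We may take $\phi_i>0$ and $F_i=f_i$, and it suffices to find a real direction of instability.

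Introduce the ratios and monomials

$$(a,b,c,e)=\left(\frac{F_1}{\phi_1},\frac{F_2}{\phi_2},\frac{F_3}{\phi_3},\frac{F_4}{\phi_4}\right),$$

$$u=m\phi_1\phi_2,\qquad u'=M\phi_3\phi_4,\qquad p=\lambda\phi_1^2\phi_3,\qquad p'=\lambda'\phi_2^2\phi_4 .$$

The four products $\phi_iF_i$ are $u-2p$, $u-2p'$, $u'-p$ and $u'-p'$. We know that $a,b,e,p$ and all $X_i$ are positive. Equations (13) become

$$X_1=2p(a+c)-ub,\quad X_2=ua-2p'(b+e),\quad X_3=u'e-2pa,\quad X_4=2p'b-u'c .\tag{15}$$

For a function $G(x)$, write $\langle G\rangle=X_1G(a)-X_2G(b)-X_3G(c)+X_4G(e)$. Then $\langle1\rangle=\Delta$, and Eq. (10) gives $\langle x\rangle=0$ and $\langle x^2\rangle=\sigma$, where

$$\sigma\equiv|T\phi|^2=d\,(X_1+X_2+2X_3+2X_4).\tag{16}$$

Consequently, for every real $\tau$,

$$\langle x-\tau\rangle=-\tau\Delta,\qquad\langle(x-\tau)^2\rangle=\sigma+\tau^2\Delta .\tag{17}$$

Taking $\tau=a$ in the first relation shows that

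$$e\ge a\ \Rightarrow\ \max(b,c)>a .\tag{18}$$

If $c\le0$, then $u'\le p$. In that case $X_3>0$ gives $e>2a$, and $X_1>0$ gives $b<a$, contradicting Eq. (18). Hence $c>0$, and $X_4>0$ then gives $p'>0$.

### E. The unstable direction

For real $z$, Eqs. (10) and (11) give

$$V(\phi+zF)=V(\phi)+2z^2\left[\sigma-3pa^2c-3p'b^2e\right]+O(z^3).$$

Here one $\sigma$ comes from $|W''F|^2$, another from the $D$-terms, and the remainder from $\sum W_{ijk}F_iF_jF_k$. We shall reach a contradiction by proving

$$\sigma<3pa^2c+3p'b^2e .\tag{19}$$

Three preliminary results are needed. First, all $F_i$ are positive, so $u>2p,2p'$ and $u'>p,p'$. Equation (15) then yields

$$0<X_1<2p(a+c-b),\qquad X_3>p(e-2a),\qquad0<X_4<p'(2b-c).\tag{20}$$

Second, the definitions give $bX_2=d(u-2p')$ and $cX_3=2d(u'-p)$. Combined with Eq. (15), these become

$$(u-2p')(ab-d)=2p'b\,(b+e-a),\qquad(u'-p)(ce-2d)=pc\,(2a-e).\tag{21}$$

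Third, put $X=X_1+X_4$ and $\tau=(a+e)/2$. Equation (17) gives $\sigma+\tau^2\Delta\le X(a-e)^2/4$. Since $\sigma\ge dX$, it follows that $d\le\tau^2$. Equation (16) also gives $\sigma\ge d(2X-\Delta)$, so $2dX\le\sigma+\tau^2\Delta$. Therefore

$$2d\le(a-e)^2/4 .\tag{22}$$

There are now three cases.

**Case 1: $e<2a$.** Equation (21) gives $2d<ce$. Since $X_2+X_3<X_1+X_4$, Eq. (16) gives $\sigma<3dX_1+4dX_4$. For the second term,

$$4dX_4<2p'e\,c(2b-c)\le2p'b^2e .$$

By Eq. (20), it now suffices to show that $2d(a+c-b)\le a^2c$. If $e\le a$, then

$$2d(a+c)<ace+\tfrac14c(a-e)^2\le a^2c .$$

If $a<e<2a$, then Eq. (18) gives $a+c-b<2c$, and Eq. (22) gives $2d<a^2/4$. So Eq. (19) holds in both subcases.

In the remaining cases $e\ge2a$, and Eq. (21) gives $ce\le2d<2ab$. Thus $c<2ab/e\le b$, and Eq. (18) gives $b>a$.

**Case 2: $2a\le e\le3a$.** On this interval $2(e-a)^2\le3ae$. Equation (17) with $\tau=a$ gives

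$$\sigma\le X_4(e-a)^2<2p'b(e-a)^2\le3p'abe<3p'b^2e ,$$

so Eq. (19) holds again.

**Case 3: $e>3a$.** Here $c<2ab/e<2b/3$. Also $c\le2d/e<e/4$ by Eq. (22). Hence $c^2<ab/2$, and Eq. (20) gives $b<a+c<e$. The first relation in Eq. (17), with $\tau=b$, now implies $X_3(b-c)<X_1(b-a)$. However, Eq. (20) gives

$$X_3(b-c)>\frac{pab}{3},\qquad X_1(b-a)<2p(a+c-b)(b-a)\le\frac{pc^2}{2}<\frac{pab}{4}.$$

This case is therefore impossible.

Equation (19) is proved, so $V$ decreases along $F$. No local minimum has $\Delta>0$, and the claim of this section follows.

## IV. The Lifetime of the Nest

The semiclassical decay rate per unit volume is proportional to $e^{-B}$, where $B$ is the Euclidean action of a bounce [10]. In Ref. [3], $B$ was estimated with a triangular barrier along a chosen path. We instead bound it from below over all paths. The bound is of the type derived for scalar theories by Sato and Takimoto [11]. We give a short derivation that includes the gauge field.

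Let $\varrho(\phi)$ be the distance from $\phi$ to the symmetry orbit of the nest. Choose $r>0$ such that $V\ge V_0$ whenever $\varrho\le r$. Since $V\ge0$ everywhere,

$$V-V_0\ge-V_0\,\varrho^4/r^4$$

throughout field space.

Write $B=B_{\rm gauge}+B_{\rm kin}+B_{\rm pot}$, where $B_{\rm kin}=\int|D_\mu\phi|^2$ and $B_{\rm pot}=\int(V-V_0)$. In four dimensions, $B_{\rm gauge}\geq0$ is scale invariant. Stationarity under dilations therefore gives $B_{\rm kin}=-2B_{\rm pot}$, so $B\ge B_{\rm kin}/2$.

The function $\varrho$ is gauge invariant and has Lipschitz constant one, so $|\partial_\mu\varrho|\le|D_\mu\phi|$. The sharp Sobolev inequality on $\mathbb R^4$ [12] states that $\int\varrho^4\le\frac{3}{32\pi^2}\left(\int|\partial\varrho|^2\right)^2$ for functions vanishing at infinity. Hence

$$\tfrac12B_{\rm kin}=-B_{\rm pot}\le\frac{3V_0}{32\pi^2r^4}\,B_{\rm kin}^2 ,$$

and every bounce satisfies

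$$B\ \ge\ \frac{8\pi^2}{3}\,\frac{r^4}{V_0}.\tag{23}$$

Now replace $W(\Phi)$ by $\eta^{-2}W(\eta\Phi)$ and $g$ by $\eta g$. The potential becomes $\eta^{-2}V(\eta\phi)$. The vacuum structure and all masses are unchanged, while every dimensionless coupling is multiplied by $\eta$. The right side of Eq. (23) is multiplied by $\eta^{-2}$.

Taking $\eta$ small thus makes the decay exponent arbitrarily large. Since $\eta^2$ also counts loops, the same limit suppresses radiative corrections relative to the tree-level masses.

## V. Spontaneous Breaking of an Exact $R$-Symmetry

The five-field model has no continuous $R$-symmetry, and hence no massless $R$-axion. The pattern sought in Ref. [3] was more specific: an exact $R$-symmetry, preserved by the ground state and broken in the nest. Six fields suffice for this.

We use the fields of Ref. [6], namely $X_0,X_\pm$ with $R=2$ and $\varphi_0,\varphi_\pm$ with $R=0$. Subscripts denote $U(1)$ charges. The gauge symmetry is anomaly-free, and the $U(1)_R\,U(1)^2$ anomaly also vanishes. After a shift of $\varphi_0$, the generic renormalizable superpotential is

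$$W=X_0\left[\lambda\varphi_+\varphi_-+Q(\varphi_0)\right]+X_+\varphi_-(m+\kappa'\varphi_0)+\lambda'X_-\varphi_+\varphi_0,\tag{24}$$

where $Q=-f+\mu\varphi_0+\kappa\varphi_0^2$.

The model of Ref. [6] is the case $\mu=\kappa=\kappa'=0$. There, a phase with $X_-\neq0$ was found numerically. In that limit an extra $U(1)$ acts on $X_-$ and $\varphi_0$ and combines with $R$ into an unbroken $R$-symmetry. Ref. [6] removes this extra symmetry by adding messenger fields. We shall instead turn on $\mu,\kappa,\kappa'$, which also creates supersymmetric ground states.

We begin with an exact solution at $\mu=\kappa=\kappa'=0$. In units of an overall mass scale, take

$$(\lambda,\lambda',g^2,m^2,f)=(2,1,2,6,\tfrac94),\qquad(\varphi_+,\varphi_-,X_-)=(1,\tfrac12,\tfrac12),\tag{25}$$

with $X_0=X_+=\varphi_0=0$. The potential is even under a simultaneous sign change of these last three fields, so they do not mix with the others. Their quadratic form is

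$$|2X_0+\sqrt6X_+|^2+|X_0+\tfrac12\varphi_0|^2+|\varphi_0|^2+|X_+|^2 ,$$

which is positive definite.

Among the other three fields, the only phase appearing in $V$ is that of $\varphi_+\varphi_-$, and it has a non-degenerate minimum at zero. With $x=|\varphi_+\varphi_-|$, $y=|\varphi_+|^2$ and $z=|X_-|^2$, the remaining potential is

$$V=\left(z-\frac y2+\frac{x^2}{y}\right)^2+\left[3x^2-9x+\frac{81}{16}+\frac{6x^2}{y}+\frac34y^2\right].$$

The square bracket has positive-definite Hessian for $y>0$ and is stationary at $(x,y)=(\frac12,1)$. The first term then fixes $z=\frac14$. Thus Eq. (25) is a minimum, with $V_0=57/16$, and its only zero modes are the gauge and $R$ rotations.

Both symmetries remain exact when $\mu,\kappa,\kappa'$ are turned on. We use them to make $\varphi_+$ and $X_-$ real and apply the implicit function theorem. The minimum persists for all couplings near these values, with the $R$-axion as its only massless physical scalar. The gauge-invariant operator $X_-\varphi_+$ has $R=2$ and a non-zero expectation value. For non-zero $\mu,\kappa,\kappa'$, Eq. (24) fixes the $R$-charges up to gauge charges, so no continuous $R$-symmetry survives.

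To find the ground states, choose these three couplings so that $Q$ has simple roots, different from $-m/\kappa'$. The $X_\pm$ equations imply $\varphi_+\varphi_-=0$, and the $X_0$ equation then gives $Q(\varphi_0)=0$. It follows that $\varphi_\pm=0$, and then that $X_0=X_\pm=0$. There are therefore exactly two supersymmetric vacua. Both preserve $U(1)\times U(1)_R$, and all chiral superfields are massive in them.

Nor is supersymmetry restored at infinity. Suppose $V\to0$ along a sequence, and pass to a subsequence on which $\varphi_0$ has a limit, possibly infinite.

- If the limit is neither $0$ nor $-m/\kappa'$, then $\varphi_\pm\to0$ and $Q\to0$. The remaining $F$-terms force $X_0,X_\pm\to0$, so the sequence approaches one of the two vacua.
- If the limit is $0$, then $\varphi_-\to0$ and $\varphi_+\to\infty$. The $D$-term gives $|X_-|^2=|\varphi_+|^2+|X_+|^2+o(1)$, and $\partial W/\partial\varphi_-\to0$ gives $X_0=O(|X_-/\varphi_+|)$. Then $\partial W/\partial\varphi_0=\lambda'X_-\varphi_+[1+o(1)]$ diverges, a contradiction.
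- The limit $-m/\kappa'$ is excluded in the same way, with $+$ and $-$ exchanged.

Equation (23) and the rescaling of Sect. IV apply unchanged. This model thus has all three features listed as goals in Ref. [3]: an $R$-symmetric supersymmetric ground state, a false vacuum that breaks supersymmetry, $R$-symmetry and gauge symmetry, and a long lifetime.

## VI. Discussion

We have shown that five is the smallest number of chiral superfields with which an anomaly-free renormalizable theory without FI terms can break supersymmetry at an isolated classical minimum. The minimum is attained with a single $U(1)$, in a theory that also has supersymmetric ground states. The exclusion of FI terms is essential to the lower bound, since the original FI model [4] has only two chiral superfields.

Earlier constructions need other ingredients. The vacuum towers of Ref. [13] use FI terms and non-renormalizable superpotentials. Models with both $F$- and $D$-terms but no FI term were built from non-perturbative dynamics in Refs. [9, 14], and the gauged O'Raifeartaigh model of Ref. [15] is stabilized by loops. The smallest earlier admissible model without flat directions that we know of is the six-field model of Ref. [6]. On the side of obstructions, Matos [9] studied global minima, assuming that the $F$-term potential attains its minimum. The result of Sect. III covers all local minima and needs no such assumption.

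Our five-field mechanism differs from that of Ref. [6], in which a $D$-term lifts an $F$-term runaway. It draws on two known ideas. Brizi and Scrucca [16] showed that heavy vector multiplets raise the sgoldstino mass while heavy chiral multiplets lower it, and these effects are the two terms of $k_2$ in Eq. (5). The use of a tuned superpotential to turn positive curvature into a minimum comes from Refs. [7]. The new ingredient is the superpotential (1), which combines these ideas in a renormalizable theory of the least possible size. Its moduli space has the elementary singlet $S$ as a coordinate, so the required cubic perturbation is itself renormalizable.

Some questions remain. The five-field nest occupies an open set of couplings, but our proof locates that set near a tuned locus and does not determine its size. The mass scales are put in by hand. Finally, if an exact $R$-symmetry is required to behave as in Sect. V, our results show that the minimum number of fields is five or six, and we have not decided which.
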